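\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sw}{Sw}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\newcommand{\XX}{\mathcal X}
\newcommand{\II}{\mathcal I}
\newcommand{\FF}{\mathbb F}
\numberwithin{equation}{section}
\title{Optimal Hurwitz-type bounds for permutation groups and linear groups acting on curves in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

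\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a group of automorphisms of a curve of genus $g\ge2$ over an algebraically closed field of characteristic $p>0$. We prove that $|G|\le256\,n^2(g-1)$ whenever $G$ embeds in the symmetric group of degree $n$. If $G$ has a faithful linear representation of degree $r$ in characteristic different from $p$, then either $|G|\le1100\,r^{5/2}(g-1)$, or the action has the ramification data of $\mathrm{PGU}(3,q)$ or $\mathrm{PSU}(3,q)$ on the Hermitian curve. Both exponents are best possible in every characteristic. Behind these results is the largest denominator $d$ of the last upper ramification jumps. For every $p$ and every $d$ we determine the maximum of $|G|/(g-1)$ up to an absolute constant factor. It is of order $d^2$ unless $d=x(y-1)$ for two powers $x,y>1$ of $p$. In that case it is of order $d^2\min(x,y)$ if $x\ne y$, and of order $d^3$ if $x=y$.
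\end{abstract}

\section{Introduction and main results}

In this paper $K$ denotes an algebraically closed field of characteristic $p>0$, and $\XX$ a nonsingular irreducible projective curve over $K$ of genus $g\ge2$. The letter $G$ stands for a subgroup of $\Aut(\XX)$.

Hurwitz's inequality $|G|\le84(g-1)$ holds when the action is tame. For wild actions the ratio $|G|/(g-1)$ is unbounded, and two kinds of substitute have been studied. The first replaces $g-1$ by a higher power of the genus. Stichtenoth \cite{Sti} obtained a quartic bound, and Henn \cite{Henn} listed the curves with at least $8g^3$ automorphisms. Smaller exponents are available under hypotheses on the $p$-rank; see \cite{Nak,GKmany} and the recent preprints \cite{Taf,Ord}.

The second kind keeps a bound linear in $g$ and restricts the group. Abelian groups have order at most $4g+4$; see \cite[Theorem~11.79]{HKT}. Timpanella \cite{Tim} completed the study of large cyclic groups and of groups with a cyclic subgroup of index two, obtaining in characteristic two the sharp bound $6g$ for the latter. Such results suggest a general question: how far can a given abstract group exceed the Hurwitz bound? We answer it in terms of the degrees of the faithful representations of the group. There is no restriction on $p$, on the $p$-rank or on the structure of $G$.

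\begin{theorem}\label{thm:perm}
If $G$ is isomorphic to a subgroup of the symmetric group $S_n$, then
\[
 |G|\le256\,n^2(g-1).
\]
\end{theorem}

Thus the Galois closure of a separable cover of curves of degree $n$, with monodromy group $G$, has genus at most one or at least $1+|G|/(256n^2)$. The Hermitian curves show that the exponent $2$ cannot be lowered in any characteristic.

For linear representations the answer comes from a local invariant. If the stabilizer $G_P$ of a point has order divisible by $p$, let $\sigma_P$ be the largest jump of its ramification filtration in the upper numbering. Let $d(\XX,G)$ be the largest of the denominators of the rational numbers $\sigma_P$, with $d(\XX,G)=1$ for a tame action. By the Hasse--Arf theorem, $d(\XX,G)=1$ if all stabilizers are abelian. For the groups in \cite{Tim} one has $d(\XX,G)\le2$.

Let $q\ge3$ be a power of $p$. We say that the action has \emph{Hermitian type} $q$ if the following conditions hold for a divisor $h$ of $\gcd(3,q+1)$: the curve $\XX/G$ is rational; there are exactly two short orbits, with stabilizers of orders $q^3(q^2-1)/h$ and $(q^2-q+1)/h$; and the positive lower jumps of the first stabilizer are $1$ and $q+1$, its last ramification group having order $q$. These are the ramification data of $\mathrm{PGU}(3,q)$ and $\mathrm{PSU}(3,q)$ on the Hermitian curve. They give
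\begin{equation}\label{eq:herm}
 \frac{|G|}{g-1}=\frac{R(q)}h,\qquad R(q)=\frac{2q^3(q^2-1)(q^2-q+1)}{q-2}.
\end{equation}

\begin{theorem}\label{thm:class}
Put $d=d(\XX,G)$ and assume $|G|>128\,d^2(g-1)$. Then
\[
 d=x(y-1)
\]
for two powers $x,y>1$ of $p$. The curve $\XX/G$ is rational, and there are one wild short orbit and at most one tame short orbit. If $P$ lies in the wild orbit, the last ramification group at $P$ has order $y$ and $m\sigma_P=1+1/d$, where $m\ge1$ is the tame ramification index. Moreover, one of the following holds.
\begin{enumerate}
\item[\textup{(I)}] $|G|\le768\,d^2\min(x,y)\,(g-1)$.
\item[\textup{(II)}] $x=y$, and the action has Hermitian type $x$.
\end{enumerate}
\end{theorem}

These estimates have the correct order of magnitude for every single value of $d$.

\begin{theorem}\label{thm:sharp}
Let $H_p(d)$ be the supremum of $|G|/(g-1)$ over all actions in characteristic $p$ with $d(\XX,G)=d$. Then, with absolute implied constants,
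\[
 H_p(d)\asymp
 \begin{cases}
 d^3,&d=x(x-1),\\
 d^2\min(x,y),&d=x(y-1),\ x\ne y,\\
 d^2,&\text{otherwise},
 \end{cases}
\]
where $x,y>1$ denote powers of $p$.
\end{theorem}

\begin{corollary}\label{cor:linear}
Suppose that $G$ is isomorphic to a subgroup of $\mathrm{GL}_r$ over a field of characteristic different from $p$. Then either
\[
 |G|\le1100\,r^{5/2}(g-1),
\]
or the action has Hermitian type $q$ with $q(q-1)\le r$. The exponent $5/2$ is best possible. For fixed $p$ and all sufficiently large $r$, the maximum of $|G|/(g-1)$ over these groups is exactly $R(q)$, where $q$ is the largest power of $p$ with $q(q-1)\le r$.
\end{corollary}

The difficulty lies in the case of one wild and one tame short orbit. There the Riemann--Hurwitz formula expresses $(2g-2)/|G|$ as a difference of two nearly equal numbers. The denominator of this difference involves the order of the wild stabilizer, which may be exponential in $n$ or $d$. We control the cancellation by inequalities for the ramification filtration, proved in Section~\ref{sec:local} with Laumon's local Fourier transform \cite{Lau}.

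Two sources of that section should be pointed out. Lemma~\ref{lem:FT} is a local, bilinear form of Katz's theorem that the Fourier transform preserves the index of rigidity \cite[Theorem~3.0.3]{KatzRLS}. For finite residue fields, Lemma~\ref{lem:adjoint} and Proposition~\ref{prop:local}(1),(2) are closely related to results obtained through the local Langlands correspondence from the conductor formula of Bushnell, Henniart and Kutzko \cite{BHK}; see Bushnell and Henniart \cite{BH1,BH2}. We give direct proofs of the statements that we need.

The upper bounds are proved in Sections~\ref{sec:class} and~\ref{sec:perm}. The examples are in Section~\ref{sec:examples}. The classification of finite simple groups is not used.

\section{Preliminaries}

We refer to \cite[Chapters~IV--VI]{Serre} for ramification theory and to \cite[Chapter~1]{KatzGKM} for slopes and Swan conductors. Let $F$ be a field of Laurent series over $K$, and let $\II$ be its absolute Galois group, with upper ramification groups $\II^v$. Every point stabilizer $G_P$ is a finite quotient of such a group.

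For a finite quotient $I$ of $\II$, with lower ramification groups $I_i$, put
\[
 B=\sum_{i\ge1}(|I_i|-1),\qquad \mu(I)=\frac B{|I|},\qquad \beta(I)=\frac{B-1}{|I|}.
\]
If $I$ is tame, then $\beta(I)=-1/|I|$. If $I$ is wild, we use the following notation. The Sylow $p$-subgroup $S=I_1$ has order $Q$ and index $k$. The last nontrivial ramification group is $Z=I_\ell$, where $\ell$ is the last lower jump, and $y=|Z|$. The last upper jump is
\[
 \sigma=\frac{B+\ell}{|I|}=\frac hd,\qquad \gcd(h,d)=1,\qquad d=xd',
\]
where $x\ge1$ is a power of $p$ and $p\nmid d'$. Passing to the upper numbering gives
\begin{equation}\label{eq:mu}
 \mu(I)=\int_0^\sigma\Bigl(1-\frac1{|I^v|}\Bigr)dv=\sigma\Bigl(1-\frac\gamma y\Bigr),
 \qquad\text{where}\quad
 \gamma=\frac1\sigma\int_0^\sigma\frac{dv}{|I^v/Z|}.
\end{equation}
The upper jumps of $S$, viewed over its own fixed field, are $k$ times the positive upper jumps of $I$. Hence $S$ and $I$ have the same invariants $B,x,y,\gamma$.

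Representations of $\II$ are continuous and finite-dimensional over $\overline{\mathbb Q}_\lambda$, for a prime $\lambda\ne p$. An irreducible representation has a single slope, and it has finite image after a twist by a tame character. The Swan conductor
\[
 \Sw(V)=\int_0^\infty\codim V^{\II^v}\,dv
\]
is the sum of the slopes of $V$, and it is an integer. The same integrality holds for a representation of $I$ over any field of characteristic different from $p$, since Brauer characters are integral combinations of restrictions of ordinary characters.

\begin{lemma}\label{lem:basic}
Let $I$ be wild.
\begin{enumerate}
\item $k\mid B$, so that $Q\mu(I)$ is a positive integer. Also $B\ge Q-1$ and $\mu(I)\ge\sigma/2$. If $\beta(I)>0$, then $\beta(I)\ge\sigma/4$. If $I_1\ne I_2$, then $k$ divides $|I_1/I_2|-1$.
\item $Z$ is central in $S$. It is a vector space over the field generated over $\FF_p$ by the $d'$th roots of unity, and $I$ acts on it through multiplication by all these roots. In particular $d'$ divides $k$ and $y-1$. An irreducible representation of $I$ of slope $\sigma$ contains exactly $d'$ characters of $Z$, with equal multiplicities.
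\item $d$ divides $\codim V^Z$ for every representation $V$ of $I$ in characteristic different from $p$. Moreover $Q\ge x^2y$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $i\ge1$, the group $I_i/I_{i+1}$ embeds in the additive group of $K$, and $I$ acts on it through the $i$th power of a faithful character of $I/S$ \cite[IV, \S2]{Serre}. Thus $k$ divides $i(|I_i/I_{i+1}|-1)$. Since $B=\sum_i i(|I_i|-|I_{i+1}|)$, it follows that $k\mid B$. The inequalities in (1) follow from the definitions and \eqref{eq:mu}, because $\beta(I)>0$ means $B\ge2$.

From $k\mid B$ we get $d'=k/\gcd(k,\ell)$, which gives (2).

The Swan conductor of $V/V^Z$ is $\sigma\codim V^Z$, and this gives the first part of (3). Applied to $S$, it shows that $S$ has an irreducible representation of degree at least $x$. As $Z$ is central in $S$, we obtain $x^2\le Q/y$.
\end{proof}

Put $\chi=(2g-2)/|G|$. The Riemann--Hurwitz formula reads
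\begin{equation}\label{eq:RH}
 \chi=2g(\XX/G)-2+\sum_P\bigl(1+\beta(G_P)\bigr),
\end{equation}
with one point $P$ from each short orbit. The following list is due to Stichtenoth \cite{Sti}.

\begin{lemma}\label{lem:orbits}
If $\chi<1/42$, then $\XX/G$ is rational and the short orbits are as in one of the following cases.
\begin{enumerate}
\item[\textup{(a)}] There are two, both wild.
\item[\textup{(b)}] There are one wild orbit and two tame orbits with stabilizers of order two.
\item[\textup{(c)}] There are one wild orbit and at most one tame orbit.
\end{enumerate}
In cases \textup{(a)} and \textup{(b)}, $\chi\ge1/(4d(\XX,G))$.
\end{lemma}
\begin{proof}
A wild orbit contributes at least $1$ to \eqref{eq:RH}, and a tame one at least $1/2$. Tame actions satisfy $\chi\ge1/42$, and wild actions outside the list satisfy $\chi\ge1/6$. In cases (a) and (b), $\chi$ is the sum of the numbers $\beta(G_P)\ge0$ over the wild orbits. One of them is positive, and Lemma~\ref{lem:basic}(1) applies.
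\end{proof}

We call an irreducible representation of $\II$ \emph{minimal} if no twist by a character has smaller slope.

\begin{lemma}\label{lem:twist}
An irreducible representation whose slope is a positive integer is not minimal. If a character $L$ has slope $u>0$ divisible by $p$, then $L^p$ has slope $u/p$.
\end{lemma}
\begin{proof}
Let $V$ be irreducible of integral slope $\sigma>0$. We may assume that its image $I$ is finite. By Lemma~\ref{lem:basic}(2), $Z$ acts on $V$ by a single character $\zeta$. If $E$ is the fixed field of $Z$, then $\zeta$ is a character of the absolute Galois group $\II_E$, of slope $\ell$. Since $\sigma$ exceeds all upper jumps of $E/F$, we have $\II_E^\ell=\II^\sigma$. For the same reason the norm induces a bijection
\[
 U_E^\ell/U_E^{\ell+1}\longrightarrow U_F^\sigma/U_F^{\sigma+1}
\]
of quotients of the unit filtrations \cite[V, \S6]{Serre}. By local class field theory for algebraically closed residue fields \cite{SerreCFT}, some character $L$ of $\II$ agrees with $\zeta$ on $\II^\sigma$. Then $L^{-1}\otimes V$ has slope less than $\sigma$.

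For the second assertion, write the wild part of $L$ as a reduced Witt vector of length $s$, whose nonzero components have pole orders $n_i$ prime to $p$. The slope of $L$ is the maximum of the numbers $p^{s-1-i}n_i$ for $i\le s-1$. That of $L^p$ is the maximum of the numbers $p^{s-2-i}n_i$ for $i\le s-2$. If $p\mid u$, the first maximum is attained at some $i\le s-2$.
\end{proof}

\section{Inequalities for the ramification filtration}\label{sec:local}

For representations $V,V'$ of $\II$ having all slopes equal to $u>0$, define
\begin{equation}\label{eq:Delta}
 \Delta(V,V')=\int_0^u\frac{\dim\Hom_{\II^v}(V,V')}{\dim V\,\dim V'}\,dv
 =u-\frac{\Sw(V^\vee\otimes V')}{\dim V\,\dim V'}.
\end{equation}
When $V=V'$, the integrand is denoted by $e_V(v)$.

Identify $\II$ with the inertia group at infinity of the affine line. Laumon's local Fourier transform $V\mapsto\widehat V$ from $\infty$ to $\infty$ is an autoequivalence of the category of representations with all slopes greater than one. It sends slope $u$ to slope $u/(u-1)$, and
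\[
 \Sw(\widehat V)=\Sw(V),\qquad \dim\widehat V=\Sw(V)-\dim V;
\]
see \cite[2.4.3]{Lau} and \cite[\S7.4]{KatzESDE}.

\begin{lemma}\label{lem:FT}
Let $D$ be a positive integer, and let $V,V'$ have all slopes $1+1/D$. Then $\widehat V,\widehat V'$ have all slopes $D+1$, and
\[
 D^2\Delta(V,V')=\Delta(\widehat V,\widehat V').
\]
\end{lemma}
\begin{proof}
Let $n,n'$ be the dimensions of $V,V'$, and $s,s'$ their Swan conductors. By the theorem of Katz and Gabber \cite{KatzLG}, they extend to lisse sheaves $\mathcal V,\mathcal V'$ on $\mathbb G_m$ which are tame at $0$. Extend $\mathcal V^\vee$ and $\mathcal V'$ by zero to $\mathbb A^1$. Let $\mathcal F,\mathcal F'$ be their Fourier transforms with respect to two mutually inverse additive characters.

As all slopes exceed one, $\mathcal F$ and $\mathcal F'$ are, up to the usual shift, lisse sheaves on $\mathbb A^1$ of ranks $s$ and $s'$. By stationary phase and duality \cite[\S\S2.3--2.4]{Lau}, their local monodromies at infinity are $\widehat V^\vee\oplus T$ and $\widehat V'\oplus T'$, where $T,T'$ are tame of dimensions $n,n'$. The Plancherel formula \cite[\S1.2]{Lau} gives the equality of Euler characteristics
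\[
 \chi_c(\mathbb G_m,\mathcal V^\vee\otimes\mathcal V')=\chi_c(\mathbb A^1,\mathcal F\otimes\mathcal F').
\]
By the Grothendieck--Ogg--Shafarevich formula, this says that
\[
 -\Sw(V^\vee\otimes V')=ss'-\Sw(\widehat V^\vee\otimes\widehat V')-ns'-n's.
\]
Since $s-n=n/D$ and $s'-n'=n'/D$, we obtain
\[
 \Sw(V^\vee\otimes V')-nn'=\Sw(\widehat V^\vee\otimes\widehat V')-nn'/D^2.
\]
Substitution in \eqref{eq:Delta} proves the lemma.
\end{proof}

\begin{lemma}\label{lem:adjoint}
Let $V$ be irreducible of slope $h/d>0$, in lowest terms. Then $\Delta(V,V)\le h/d^2$. Consequently, if $V$ is minimal of slope $t\ge0$, the mean slope of $V^\vee\otimes V$ is at least $t/2$.
\end{lemma}
\begin{proof}
If $p\nmid d$, Lemma~\ref{lem:basic}(2) gives $e_V(v)\le1/d$ for $v\le h/d$, and the inequality follows.

Suppose that $p\mid d$. Then $p\nmid h$, so there are positive integers $a,b$, both prime to $p$, such that $hb=ad+1$. Put $D=ad$. Restrict $V$ to the tame extension of degree $b$, which multiplies the slope by $b$. Regard this new field as a tame extension of degree $a$ of a field of Laurent series, and induce. The resulting representation $W$ has all slopes $hb/(ad)=1+1/D$. Its restriction to wild inertia is a sum of $a$ conjugates of $V$. Therefore
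\begin{equation}\label{eq:eW}
 e_W(bv/a)\ge e_V(v)/a\qquad(0<v\le h/d).
\end{equation}
By Lemma~\ref{lem:FT},
\[
 \frac b{a^2}\Delta(V,V)\le\Delta(W,W)\le\frac{D+1}{D^2}=\frac{hb}{a^2d^2},
\]
as required.

If $V$ is minimal and $t>0$, then $d\ge2$ by Lemma~\ref{lem:twist}. The mean slope of $V^\vee\otimes V$ is $t-\Delta(V,V)\ge t/2$.
\end{proof}

\begin{proposition}\label{prop:local}
Let $I$ be a wild finite quotient of $\II$.
\begin{enumerate}
\item $\gamma\le1/x$.
\item If $x>1$, then $\displaystyle\gamma\le\frac1x-\frac1{4x^2}+\sigma$.
\item If $p\mid h$, then $\displaystyle\gamma\le1-\frac1{4p}$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $V$ be an irreducible representation of $S$ which is nontrivial on $Z$. Over the fixed field of $S$ it has slope $u=k\sigma$, with denominator $x$.

(1) The group $Z$ acts on $V$ by scalars. The character formula for the dimension of the commutant of $S^v$ therefore gives $e_V(v)\ge|Z|/|S^v|$ for $v\le u$. Hence $\gamma u\le\Delta(V,V)\le u/x$, by Lemma~\ref{lem:adjoint}.

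(2) Since $x>1$, we have $S\ne Z$. Write the last upper jump of $I/Z$ as $(1-\rho)\sigma$. Then $\rho\le\gamma\le1/2$. We first prove that
\begin{equation}\label{eq:rho}
 \rho\le\frac1x-\frac1{4x^2}.
\end{equation}
Construct $W$ from $V$ as in the proof of Lemma~\ref{lem:adjoint}, with $D=ax$, and put $w=1+1/D$. The restriction of $W$ to wild inertia is a sum of $a$ irreducible representations, on each of which the last ramification group acts by a character. By Lemma~\ref{lem:basic}(2), every irreducible constituent of $W$ contains $a$ distinct characters of that group. Hence $W$ is irreducible. Put $v_0=(1-\rho)w$. By \eqref{eq:eW}, we have $e_W\ge1/a$ on $(v_0,w]$.

Choose a character $L$ such that $L^{-1}\otimes\widehat W$ is minimal, of slope $t$. Lemma~\ref{lem:twist} gives $t<D+1$, so $L$ has slope $D+1$. Write $L=\widehat W_1$. Then $W_1$ is irreducible of dimension $D$ and slope $w$. Lemmas~\ref{lem:FT} and~\ref{lem:adjoint} give
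\begin{equation}\label{eq:three}
 \begin{gathered}
 D^2\Delta(W_1,W_1)=D+1,\qquad D^2\Delta(W,W_1)=D+1-t,\\
 D^2\Delta(W,W)\le D+1-t/2.
 \end{gathered}
\end{equation}
By Lemma~\ref{lem:basic}(2), the restriction of $W_1$ to wild inertia has at least $a$ summands. Thus $e_{W_1}\ge a/D^2$ on $(0,w]$.

Let $v_1$ be the infimum of the $v>0$ for which $\Hom_{\II^v}(W,W_1)\ne0$. For $v>v_1$, Clifford's theorem shows that the restrictions of $W$ and $W_1$ to $\II^v$ are multiples of the sum of one and the same orbit of irreducible representations. The three integrands in \eqref{eq:three} therefore coincide on $(v_1,w]$. It follows that
\[
 t=D^2\int_0^{v_1}e_{W_1}(v)\,dv\ge av_1,
 \qquad
 D^2\Delta(W,W)\ge\frac{D^2}a\rho w+a\max(0,v_0-v_1).
\]
Together with \eqref{eq:three}, this yields
\[
 \frac{D^2}a\rho w\le D+1-\frac a2v_1-a\max(0,v_0-v_1)\le Dw-\frac a2v_0.
\]
Dividing by $Dw$, we obtain $x\rho\le1-(1-\rho)/(2x)$. Since $\rho\le1/2$, this proves \eqref{eq:rho}.

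Now mark the invariants of $I/Z$ with a bar. By (1) and Lemma~\ref{lem:basic}(2),
\[
 (\gamma-\rho)\sigma=\int_0^{\bar\sigma}\frac{dv}{|I^v/Z|}
 =\frac{\bar\sigma\bar\gamma}{\bar y}\le\frac{\bar\sigma}{\bar x\bar y}
 \le\frac{\bar\sigma}{\bar d}\le\bar\sigma^2\le\sigma^2.
\]
With \eqref{eq:rho}, this gives (2).

(3) Here $u$ is an integer divisible by $p$. Write $V=L\otimes V'$, with $V'$ minimal of slope $t$. By Lemma~\ref{lem:twist}, $t<u$, so $L$ has slope $u$ and $L^p$ has slope $u/p$. If $t<u/p$, then $V^{\otimes p}$ has all slopes $u/p$. If $t\ge u/p$, then $V^\vee\otimes V$ has a slope at least $u/(2p)$, by Lemma~\ref{lem:adjoint}. Both representations are trivial on $Z$. Hence $|S^v/Z|\ge2$ for $v\le u/(2p)$, and $1-\gamma\ge1/(4p)$.
\end{proof}

\section{Actions with one wild short orbit}\label{sec:class}

Until the proof of Theorem~\ref{thm:class}, we assume that $\XX/G$ is rational and that the short orbits are as in Lemma~\ref{lem:orbits}(c). Let $I$ be a wild stabilizer, and let $m$ be the tame ramification index, with $m=1$ if there is no tame short orbit. Then $d=d(\XX,G)$ and
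\[
 \chi=\beta(I)-\frac1m>0.
\]
Define $\Lambda$, $j$ and $s$ by
\[
 \Lambda=m\mu(I)-1=\frac jQ,\qquad m\sigma=1+\frac sd.
\]
Both $j$ and $s$ are positive integers, and
\begin{equation}\label{eq:chi}
 \chi=\frac\Lambda m\Bigl(1-\frac m{jk}\Bigr),\qquad
 1+\chi|I|=\frac{jk}m=\frac{jB}{Q+j}.
\end{equation}
We call the action \emph{critical} if $s=1$, $x>1$ and $d=x(y-1)$. In this case $hm=d+1$. We call it \emph{exceptional} if $\chi|I|<1/7$. By \eqref{eq:chi},
\begin{equation}\label{eq:nonexc}
 \chi\ge\frac\Lambda{8m}\qquad\text{if the action is not exceptional.}
\end{equation}

\begin{proposition}\label{prop:Lambda}
If the action is not critical, then $m/\Lambda\le4d(d+1)$; if moreover $x>1$, then $\Lambda\ge1/(2d+1)$. If the action is critical, then
\begin{equation}\label{eq:crit}
 \Lambda\ge\frac{x-1}{dxy},\qquad \frac m\Lambda\le48\,d^2\min(x,y),
\end{equation}
and equality in the first inequality forces $\gamma=1/x$.
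\end{proposition}
\begin{proof}
By \eqref{eq:mu} and Proposition~\ref{prop:local}(1),
\begin{equation}\label{eq:Lambda}
 1+\Lambda=\Bigl(1+\frac sd\Bigr)\Bigl(1-\frac\gamma y\Bigr)
 \ge\Bigl(1+\frac sd\Bigr)\Bigl(1-\frac1{xy}\Bigr)\ge\frac{d+s}{d+1}.
\end{equation}
If $s\ge2$, then $\Lambda\ge1/(d+1)$. If $y-1\ne d'$, then $xy\ge2d+1$, and the first inequality gives $\Lambda\ge1/(2d+1)$. In both cases
\[
 \frac\Lambda m=\mu(I)\frac{\Lambda}{1+\Lambda}\ge\frac1{2d}\cdot\frac1{2d+2}.
\]

There remains the case $s=1$, $d=x(y-1)$. If $x=1$, then $hm=y$, and $p\nmid m$ forces $m=1$, $h=y$. Proposition~\ref{prop:local}(3) now gives
\[
 \Lambda=\frac{1-\gamma}d\ge\frac1{4pd}\ge\frac1{4d(d+1)}.
\]

If $x>1$, the action is critical and
\begin{equation}\label{eq:Lambdacrit}
 \Lambda=\frac1d\Bigl(1-x\gamma\Bigl(1-\frac{x-1}{xy}\Bigr)\Bigr).
\end{equation}
Since $x\gamma\le1$, this proves the first inequality in \eqref{eq:crit} and the statement about equality. In particular $m/\Lambda\le2mdy\le3d^2y$.

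If $\sigma\le1/(8x^2)$, Proposition~\ref{prop:local}(2) gives $1-x\gamma\ge1/(8x)$, so $m/\Lambda\le8mdx\le12d^2x$. Otherwise $m=(1+1/d)/\sigma\le12x^2$, and
\[
 m/\Lambda\le24x^2dy\le48d^2x.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:exc}
An exceptional action is critical. It satisfies $j=1$, $I_1\ne I_2$, and
\[
 x\le y,\qquad x^2y\le Q\le xy^2,\qquad k+1\le|I_1/I_2|\le Q/y.
\]
\end{lemma}
\begin{proof}
By \eqref{eq:chi}, we have $1<jB/(Q+j)<8/7$. This forces $Q+j\ge8$. Recall that $B\ge\max(2,Q-1)$.

Suppose that $j\ge2$. If $Q\ge5$, then $jB/(Q+j)\ge2(Q-1)/(Q+2)\ge8/7$. If $Q=4$, then $j\ge4$ and the fraction is at least $3/2$. If $Q\le3$, then $j\ge5$ and it is at least $5/4$. Therefore $j=1$, $Q\ge7$, and
\[
 Q+1<B<\tfrac87(Q+1).
\]

Let $u=k\sigma$ be the last upper jump of $S$. The first jump of $S$ is a positive integer, so \eqref{eq:mu} gives $B\ge Q-1+Q(u-1)/2$. This excludes $u\ge2$. Also $u=1$ would give $B=Q-1$. Hence $1<u<2$. It follows that $x>1$, that the first jump is $1$, and that $Z\le I_2$. The last pair of inequalities in the statement now follows from Lemma~\ref{lem:basic}(1).

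We have $Q\ge x^2y>2d+1$ and $\Lambda=1/Q$. By Proposition~\ref{prop:Lambda}, the action is critical and
\[
 x^2y\le Q\le\frac{x^2y(y-1)}{x-1}<2xy^2.
\]
Thus $x\le y$. Since $Q$ is a power of $p$, we also get $Q\le xy^2$.
\end{proof}

\begin{proposition}\label{prop:exc}
An exceptional action either has Hermitian type $x=y$, or satisfies $1/\chi\le74\,d^2x$.
\end{proposition}
\begin{proof}
We use Lemma~\ref{lem:exc} throughout. Put $q_1=|I_1/I_2|$. We have $y-1\mid k\mid q_1-1$, so $q_1$ is a power of $y$. As $q_1\le Q/y\le y^2$, there are two possibilities.

Suppose that $q_1=y^2$. Then $x=y=:q$, $Q=q^3$ and $I_2=Z$. The first inequality in \eqref{eq:crit} is an equality, so $\gamma=1/q$. On the other hand, $\gamma=(q^{-2}+u-1)/u$ with $u=k\sigma$. Hence $u=1+1/q$ and $\ell=q+1$. It follows that
\[
 k=\frac{q^2-1}h,\qquad m=\frac{q^2-q+1}h.
\]
Thus $h$ divides $\gcd(3,q+1)$, and $q\ge3$ because $k>m$. The action has Hermitian type.

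Suppose that $q_1=y$. Then $k=y-1$. Write $Q=xy^2/a$, where $a\ge1$ is a power of $p$. The inequalities $Q\ge y^2$ and $Q\ge x^2y$ give $a\le x$ and $ax\le y$. Since $j=1$, the integer $m$ divides $Q+1$, and hence $xy^2+a$. It also divides $d+1=xy-x+1$. Modulo $m$ we therefore have $xy^2\equiv(x-1)y\equiv x-1-y$. So $m$ divides
\[
 M=y+1-x-a=(x-1)(a-1)+(y-ax).
\]
Now $0\le M<k<8m/7$, so $M=0$ or $M=m$. By \eqref{eq:chi}, $1/\chi=Qkm/(k-m)$.

If $M=0$, then $a=1$ and $x=y$. Consequently $1/\chi\le y^3(y-1)^2=d^2x$.

If $M=m$, then $k-m=x+a-2\ge x/2$. The integer $t=h-x$ satisfies
\[
 tm=(x-1)^2+ax.
\]
Thus $t\ge1$ and $tm\le2x^2$. Reduction modulo $x$ gives $t(a-1)\equiv-1\pmod x$, whence $ta\ge x/2$. Therefore $m\le4ax$ and $m\le2x^2$. Using $y\le2k$ and $k<8m/7$, we find
\[
 \frac1\chi\le\frac{2y^2km}a\le8xy^2k\le32xk^3\le74x^3k^2=74d^2x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
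The hypothesis says that $\chi<1/(64d^2)$. By Lemma~\ref{lem:orbits}, we are in the situation of this section. An action which is not critical is not exceptional, and so satisfies $\chi\ge1/(32d(d+1))$ by \eqref{eq:nonexc} and Proposition~\ref{prop:Lambda}. Hence our action is critical. If it is not exceptional, \eqref{eq:nonexc} and \eqref{eq:crit} give (I). If it is exceptional, then $x=\min(x,y)$, and Proposition~\ref{prop:exc} gives (I) or (II).
\end{proof}

One more estimate will be needed for permutation groups.

\begin{lemma}\label{lem:Q}
In the situation of this section, $\chi\ge1/(12Q^2)$.
\end{lemma}
\begin{proof}
We have $\mu(I)\ge1/Q$ and $\Lambda\ge1/Q$, so $\Lambda/m\ge1/(Q(Q+1))$. By \eqref{eq:nonexc}, this settles the case of a nonexceptional action.

For an exceptional action, $\chi|I|=k/m-1$ is at least $1/m\ge1/(xy)$. Since $k\sigma\ge1+1/x$ and $m\sigma=1+1/d$, it is also at least $(y-2)/(d+1)\ge(y-2)/(xy)$. Hence $\chi|I|\ge1/(3x)$. By Lemma~\ref{lem:exc}, $|I|\le Q^2/y\le Q^2/x$. Thus $\chi\ge1/(3Q^2)$.
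\end{proof}

\section{Permutation groups}\label{sec:perm}

The bounds of the preceding section exceed $d^2$ only for critical actions. We show that in this case the degree of a faithful permutation representation is correspondingly large. The argument uses the quotient of $\XX$ by the stabilizer of a letter.

\begin{proof}[Proof of Theorem~\ref{thm:perm}]
Let $G\le S_n$, and suppose that $\chi<1/(128n^2)$. By Lemma~\ref{lem:basic}(3), $d(\XX,H)\le n$ for every subgroup $H\le G$. Theorem~\ref{thm:class} therefore applies, and the action of $G$ is critical. We keep the notation of Section~\ref{sec:class}. By Lemma~\ref{lem:Q}, $Q>n$.

Choose an orbit $\Omega$ of $G$ on the $n$ letters on which $Z$ acts nontrivially. Let $\nu=|\Omega|$, and let $H$ be the stabilizer of an element of $\Omega$. For the action of $H$ on $\XX$ we have
\[
 \chi_H=\frac{2g-2}{|H|}=\nu\chi<\frac1{128n}.
\]
By Lemma~\ref{lem:orbits}, $\XX/H$ is rational, and $H$ has one wild short orbit and at most one tame short orbit.

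The points of $\XX/H$ above the wild branch point correspond to the orbits of $I$ on $\Omega$. Since $Q>n$, the cover $\XX\to\XX/H$ is wildly ramified over each of them. Hence $I$ is transitive on $\Omega$. Similarly, the tame stabilizer of order $m$ has at most one nonregular orbit on $\Omega$. Let $c$ be the length of that orbit, with $c=m$ if there is none. Then $c$ divides $m$ and $\nu$. With $I'=I\cap H$ we have
\begin{equation}\label{eq:chiH}
 \chi_H=\beta(I')-\frac cm.
\end{equation}

Let $z>1$ be the common length of the orbits of $Z$ on $\Omega$, and let $\overline\Omega$ be the set of these orbits. Let $f$ be the common length of the orbits of $S$ on $\overline\Omega$. Then $\nu=zfe$, with $p\nmid e$. Lemma~\ref{lem:basic}(3), applied to the permutation representation on $\Omega$, gives
\[
 x(y-1)\mid fe(z-1).
\]
As $hm=d+1$, the integer $c$ is coprime to $p(y-1)$. Therefore
\begin{equation}\label{eq:div}
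 x\mid f,\qquad c\mid e,\qquad y-1\mid\frac ec\,(z-1).
\end{equation}
Since $z\le y$, we obtain $e\ge cy/z$, and so $\nu\ge fcy$.

We claim that $fc\ge m/8$. Put $S'=S\cap H$. Suppose first that $S'$ acts trivially on $\overline\Omega$. Then $S'Z$ is the kernel of the action of $S$ on $\overline\Omega$. It is normal in $I$, and $I/S'Z$ has a Sylow $p$-subgroup of order $f>1$. By Lemma~\ref{lem:basic}(1),
\[
 \frac1f\le\mu(I/S'Z)\le\sigma\le\frac2m,
\]
which proves the claim.

Suppose next that $S'$ acts nontrivially on $\overline\Omega$. Since $I/S$ is cyclic, $I'S$ is normal in $I$, so $I'$ preserves every orbit of $S$ on $\overline\Omega$. Thus $I'$ has a permutation representation of degree $f$ with positive Swan conductor. Its last upper jump is therefore at least $1/f$, and $\beta(I')\ge1/(4f)$ by Lemma~\ref{lem:basic}(1). As $\chi_H<1/(8f)$, equation \eqref{eq:chiH} gives $c/m\ge1/(8f)$. The claim follows.

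Consequently $n\ge\nu\ge my/8$. If the action of $G$ is not exceptional, \eqref{eq:nonexc} and \eqref{eq:crit} give
\[
 1/\chi\le16mdy\le128n^2,
\]
a contradiction.

Suppose finally that the action of $G$ is exceptional. Since $\chi_H|I'|=\chi|I|$, the action of $H$ is exceptional too. The index of $S'$ in $I'$ is $k/e$, and the tame ramification index for $H$ is $m/c$. Both actions have $j=1$, so \eqref{eq:chi} gives $(k/e)/(m/c)=k/m$. Thus $e=c$, and \eqref{eq:div} gives $z=y$. By Lemma~\ref{lem:exc},
\[
 |S'|=\frac Q{zf}\le\frac{xy^2}{yx}=y.
\]
The same lemma, applied to $H$, yields $k/c+1\le|S'|/2\le y/2$. But $y-1$ divides $k$ and is coprime to $c$, so $k/c+1\ge y$. This contradiction completes the proof.
\end{proof}

\section{Hermitian curves and Kloosterman covers}\label{sec:examples}

\begin{example}\label{ex:herm}
For $q\ge3$, the Hermitian curve $w^q+w=z^{q+1}$ has genus $q(q-1)/2$ and automorphism group $G=\mathrm{PGU}(3,q)$. This action has Hermitian type with $h=1$; see \cite[Chapter~12]{HKT}. Here $d(\XX,G)=q(q-1)$, and the ratio \eqref{eq:herm} is asymptotic to $2q^6$. The group has a faithful permutation representation of degree $n=q^3+1$. Hence $|G|\sim2n^2(g-1)$, and the exponent in Theorem~\ref{thm:perm} is best possible. The group also has a faithful complex representation of degree $q(q-1)$, its cuspidal unipotent representation.
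\end{example}

The other examples come from Kloosterman sheaves. Let $d\ge2$, and let $m>d$ be prime to $p$. Choose $d$ distinct multiplicative characters of order dividing $m$, one of which has order $m$. The associated Kloosterman sheaf is lisse of rank $d$ on $\mathbb G_m$. Its local monodromy at $0$ is the sum of these characters, and all its slopes at infinity equal $1/d$; see \cite[Theorems~4.1.1 and~7.4.1]{KatzGKM}.

Take $\lambda\nmid pm$, and reduce a stable lattice modulo the maximal ideal. The image of the fundamental group is a finite subgroup $G$ of $\mathrm{GL}_d(\overline{\FF}_\lambda)$. Let $\XX_{d,m}$ be the corresponding Galois cover of the projective line. The kernel of reduction is a pro-$\lambda$ group, so the inertia group at $0$ and the wild inertia group at infinity are unchanged. Thus the cover has tame index $m$ at $0$ and $\sigma=1/d$ at infinity.

\begin{lemma}\label{lem:kloost}
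Let $d=x(y-1)$, where $x,y>1$ are powers of $p$. The inertia group of $\XX_{d,m}$ at infinity satisfies $|Z|=y$ and $\gamma\ge1/x-1/x^2$.
\end{lemma}
\begin{proof}
The local monodromy representation at infinity is irreducible. The characters of $Z$ occurring in it form one orbit and generate the dual of $Z$. By Lemma~\ref{lem:basic}(2), $Z$ is therefore one-dimensional over $\FF_y$.

Up to a tame twist and a multiplicative translation, there is only one representation of dimension $d$ with all slopes $1/d$; see \cite[Theorem~8.6.3]{KatzESDE}. We may thus compute $\gamma$ on any model. The equations
\[
 z_1^{x^2}-z_1=t,\qquad w^x+w=z_1^{x+1}
\]
define a Galois extension of $K((1/t))$ of degree $x^3$, with upper jumps $1$ and $1+1/x$. Its group has a unique irreducible representation, of degree $x$, with a given nontrivial central character. The substitutions $(t,z_1,w)\mapsto(\xi t,\xi z_1,w)$, with $\xi^{x+1}=1$, centralize the center. So this representation extends to one of slope $1/x$ over $K((t^{-(x+1)}))$. Put $N=(x+1)(y-1)$ and induce to $K((t^{-N}))$. We obtain a representation of dimension $d$ and slope $1/d$. Its wild inertia group is a quotient of the Galois group over $K((1/t))$ of the compositum of the extensions obtained by replacing $t$ with $\xi t$, for $\xi^N=1$.

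Choose $T=x^{2b}$ with $N\mid T-1$, and let $z^T-z=t$. The polynomial
\[
 z_\xi=\sum_{i=0}^{b-1}(\xi z)^{x^{2i}}
\]
satisfies $z_\xi^{x^2}-z_\xi=\xi t$. After $z$ is adjoined, the compositum is an elementary abelian extension of $K((1/z))$. Its characters are given by Artin--Schreier equations whose right-hand sides are linear combinations of the $z_\xi^{x+1}$. Every monomial occurring there has exponent $x^{2i}+x^{2j+1}$. After Artin--Schreier reduction, the pole order is therefore $1+T/x^e$ for an odd $e\ge1$.

It follows that every upper jump over $K((1/t))$ is $1$ or of the form $1+x^{-e}$, with $e$ odd. In our wild inertia group the last jump is $1+x^{-1}$, so the preceding one is at most $1+x^{-3}$. Hence
\[
 \gamma\ge1-\frac{1+x^{-3}}{1+x^{-1}}=\frac1x-\frac1{x^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The upper bounds follow from Theorem~\ref{thm:class} and \eqref{eq:herm}. Clearly $H_p(1)\ge1$.

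Let $d\ge2$, and choose $m\in\{d+5,d+6\}$ prime to $p$. The relations \eqref{eq:chi} and \eqref{eq:Lambda} do not depend on the sign of $\chi$, so they apply to $\XX_{d,m}$. They give $\Lambda\ge4/(d+1)$. Since $Q\ge d+1$, we have $j\ge4$ and $B\ge Q-1\ge2$. Hence $jB>Q+j$, so $\chi>0$ and the genus is at least two. Moreover
\[
 \chi<\frac1d-\frac1m<\frac6{d^2}.
\]
Thus $H_p(d)\ge d^2/3$ for every $d$. This proves the lower bound in the third case, and in all cases when $d<6$.

Now let $d=x(y-1)\ge6$, and take $m=d+1$. The curve $\XX_{d,m}$ is not rational, since its wild inertia group has a nonintegral upper jump and so is nonabelian. It is not elliptic, since it has a tame stabilizer of order $m\ge7$. The action is critical. By \eqref{eq:Lambdacrit} and Lemma~\ref{lem:kloost},
\[
 \chi<\frac\Lambda m\le\frac1{d^2}\Bigl(1-\Bigl(1-\frac1x\Bigr)\Bigl(1-\frac1y\Bigr)\Bigr)
 \le\frac2{d^2\min(x,y)}.
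\]
Therefore $H_p(d)\ge d^2\min(x,y)$. Finally, if $x=y$, Example~\ref{ex:herm} gives $H_p(d)\ge R(x)\ge2d^3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
By Lemma~\ref{lem:basic}(3), $d(\XX,G)\le r$. The dichotomy follows from Theorem~\ref{thm:class}, because $\min(x,y)\le\sqrt{2d}$ and $768\sqrt2<1100$.

Take $y=px$ and $d=x(y-1)$. The group of $\XX_{d,d+1}$ is linear of degree $d$, and its action is not of Hermitian type. It satisfies
\[
 \frac{|G|}{g-1}\ge d^2x\ge p^{-1/2}d^{5/2}.
\]
Letting $x$ grow shows that the exponent cannot be lowered.

If $q$ is the largest power of $p$ with $q(q-1)\le r$, then $R(q)\ge c_pr^3$ for some $c_p>0$ depending only on $p$. For large $r$ this exceeds $1100\,r^{5/2}$, as well as $R(q')$ for every smaller power $q'\ge3$ of $p$. The value $R(q)$ is attained in Example~\ref{ex:herm}.
\end{proof}

\begin{remark}
Case (II) of Theorem~\ref{thm:class} determines the ramification data, and it cannot determine the curve. Indeed, every finite unramified cover of the Hermitian curve which is Galois over its quotient by $\mathrm{PGU}(3,q)$ carries an action of Hermitian type. The numerical constants in our bounds have not been optimized. In particular, we do not know whether the constant in Theorem~\ref{thm:perm} can be replaced by $2+o(1)$ as $n\to\infty$.
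\end{remark}

\begin{thebibliography}{99}

\bibitem{BH1} C.\,J. Bushnell, G. Henniart, Strong exponent bounds for the local Rankin--Selberg convolution, \emph{Bull. Iranian Math. Soc.} 43 (2017), 143--167.

\bibitem{BH2} C.\,J. Bushnell, G. Henniart, Local Langlands correspondence and ramification for Carayol representations, \emph{Compos. Math.} 155 (2019), 1959--2038.

\bibitem{BHK} C.\,J. Bushnell, G. Henniart, P.\,C. Kutzko, Local Rankin--Selberg convolutions for $\mathrm{GL}_n$: explicit conductor formula, \emph{J. Amer. Math. Soc.} 11 (1998), 703--730.

\bibitem{GKmany} M. Giulietti, G. Korchm\'aros, Algebraic curves with many automorphisms, \emph{Adv. Math.} 349 (2019), 162--211.

\bibitem{Henn} H.-W. Henn, Funktionenk\"orper mit grosser Automorphismengruppe, \emph{J. Reine Angew. Math.} 302 (1978), 96--115.

\bibitem{HKT} J.\,W.\,P. Hirschfeld, G. Korchm\'aros, F. Torres, \emph{Algebraic Curves over a Finite Field}, Princeton University Press, 2008.

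\bibitem{KatzLG} N.\,M. Katz, Local-to-global extensions of representations of fundamental groups, \emph{Ann. Inst. Fourier} 36 (1986), no.~4, 69--106.

\bibitem{KatzGKM} N.\,M. Katz, \emph{Gauss Sums, Kloosterman Sums, and Monodromy Groups}, Ann. of Math. Stud. 116, Princeton University Press, 1988.

\bibitem{KatzESDE} N.\,M. Katz, \emph{Exponential Sums and Differential Equations}, Ann. of Math. Stud. 124, Princeton University Press, 1990.

\bibitem{KatzRLS} N.\,M. Katz, \emph{Rigid Local Systems}, Ann. of Math. Stud. 139, Princeton University Press, 1996.

\bibitem{Lau} G. Laumon, Transformation de Fourier, constantes d'\'equations fonctionnelles et conjecture de Weil, \emph{Publ. Math. Inst. Hautes \'Etudes Sci.} 65 (1987), 131--210.

\bibitem{Nak} S. Nakajima, $p$-ranks and automorphism groups of algebraic curves, \emph{Trans. Amer. Math. Soc.} 303 (1987), 595--607.

\bibitem{Ord} \emph{Nakajima's bound for ordinary curves is not asymptotically sharp}, preprint, arXiv:2612.29657.

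\bibitem{SerreCFT} J.-P. Serre, Sur les corps locaux \`a corps r\'esiduel alg\'ebriquement clos, \emph{Bull. Soc. Math. France} 89 (1961), 105--154.

\bibitem{Serre} J.-P. Serre, \emph{Local Fields}, Grad. Texts in Math. 67, Springer, 1979.

\bibitem{Sti} H. Stichtenoth, \"Uber die Automorphismengruppe eines algebraischen Funktionenk\"orpers von Primzahlcharakteristik I, \emph{Arch. Math.} 24 (1973), 527--544.

\bibitem{Taf} S. Tafazolian, A quadratic bound for automorphism groups of curves of positive $p$-rank in odd characteristic, preprint, arXiv:2610.05562.

\bibitem{Tim} M. Timpanella, Large cyclic automorphism groups and cyclic subgroups of index two in characteristic two, preprint, arXiv:2609.34709.

\end{thebibliography}

\end{document}
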